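# Exact survival asymptotics for the random string among Poisson traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the logarithm of the annealed survival probability of a random string among hard or soft Poisson traps, uniformly in the time $T\ge1$ and the length $J\ge1$, in every dimension. We find the exact leading constant in each regime. One regime has the new exponent $d/(d+6)$. For bounded traps and fixed $J$ we also obtain the exact quenched asymptotics.

## 1. Introduction

### The model

Let $d\ge1$, $\mathbb T_J=\mathbb R/J\mathbb Z$ and $Q=[0,T]\times\mathbb T_J$. The random string is the $\mathbb R^d$-valued solution of $\partial_tu=\frac12\partial_x^2u+\dot W$, that is,
$$u(t,x)=(G_t*u_0)(x)+\int_{[0,t]\times\mathbb T_J}G_{t-s}(x-y)\,W(ds\,dy).$$
Here $G$ is the heat kernel on $\mathbb T_J$, and $W$ consists of $d$ independent white noises. We treat two initial conditions.

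* **Deterministic start:** $u_0$ is continuous and $\|u_0\|_\infty\le A$ for a fixed constant $A$.
* **Bridge start:** $u_0$ is a standard Brownian bridge of length $J$ from $0$ to $0$, independent of $W$.

Let $\eta$ be an independent Poisson process on $\mathbb R^d$ of intensity $\nu>0$. Let $H:\mathbb R^d\to[0,\infty]$ be measurable. We assume that $H=0$ outside the closed ball $B(0,a)$ and $H\ge h$ on $B(0,b)$, for some $a,b,h>0$. Put $V(y)=\sum_{\xi\in\eta}H(y-\xi)$ and
$$S^\eta=E\exp\Big(-\int_QV(u)\Big),\qquad S=\mathbb E\,S^\eta,\qquad F=F(T,J)=-\log S .$$
The symbols $P,E$ refer to the string, and $\mathbb P,\mathbb E$ to the traps. For hard traps, $H=\infty\cdot1_{B(0,a)}$, we have $S=E\exp(-\nu|u(Q)+B(0,a)|)$, the Laplace transform of the sausage volume.

Unless stated otherwise, constants $c,C$ and the constants in $\asymp$ do not depend on $T$ or $J$.

### Earlier results

Athreya, Joseph and Mueller [1] proved, for $d\ge2$, $J\ge1$ and hard traps, that
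$$F\ge \frac{c\,(T/J^2)^{d/(d+2)}}{1+\log J}-C,\qquad\text{and}\qquad F\le C\,(T/J)^{d/(d+2)}\quad\text{if }T\ge CJ^{2+d/2}.$$
For soft traps their first bound loses a further factor $J^{3+\beta}$, with $\beta>0$ arbitrary. They left the quenched problem open.

In a 2026 sequel [2] they treated hard traps and the bridge start. For $d\ge2$, fixed $T$ and large $J$ they obtained
$$c\,J^{d/(d+2)}e^{-C\sqrt{\log J}}\le F\le C\,J^{d/(d+2)},$$
where we allow the constants to depend on $T$.

To my knowledge these are the best results for the string. Neither paper identifies a leading constant. For a single Brownian particle, the annealed constant is due to Donsker and Varadhan [5] and the quenched constant to Sznitman [11].

### New results

Write $u=m+X$ with $m=Eu$. Then $X$ is a centred Gaussian field with i.i.d. coordinates, and $X(0,0)=0$. We have $|m|\le\|u_0\|_\infty$ for a deterministic start and $m=0$ for the bridge start. Define the small-ball function
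$$\phi(\rho)=\phi_{T,J}(\rho)=-\log P\big(\sup\nolimits_Q|X|\le\rho\big).$$
Let $\omega_d$ be the volume of the unit ball, let $\lambda_d$ be the principal Dirichlet eigenvalue of $-\frac12\nabla^2$ in that ball, and put $\mu=\nu\omega_d$. Proposition 8 below shows that
$$\kappa_d=\lim_{\varepsilon\downarrow0}\varepsilon^6\phi_{1,1}(\varepsilon)$$
exists in $(0,\infty)$ and is the same for both starts. Finally, put
$$\mathcal C(\alpha,\beta)=\min_{\theta>0}\,(\mu\theta^d+\beta\theta^{-\alpha})=\frac{d+\alpha}{\alpha}\,\mu^{\frac{\alpha}{d+\alpha}}\Big(\frac{\alpha\beta}{d}\Big)^{\frac d{d+\alpha}},\qquad L=\log\frac{J}{T^{(d+2)/4}} .$$
We write $x\ll y$ if $x/y\to0$.

**Theorem 1 (exact asymptotics).** The following hold along any sequence of pairs $T,J\ge1$.

(a) If $T\gg J^{2+d/2}$, then for both starts
$$F\sim\mathcal C(2,\lambda_d)\,(T/J)^{d/(d+2)}.$$

(b) If $J^{4/(d+2)}\ll T\ll J^{2+d/2}$, then for both starts
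$$F\sim\mathcal C(6,\kappa_d)\,(TJ)^{d/(d+6)}.$$

(c) If $T\ll J^{4/(d+2)}$, then for the bridge start
$$F\sim\mathcal C(2,\lambda_d)\,J^{d/(d+2)}.$$

(d) If $T\ll J^{4/(d+2)}$, then for a deterministic start
$$F\sim\mu\,(4T/\pi)^{d/4}L^{d/2}.$$

**Theorem 2 (matching bounds for all $T,J\ge1$).** For the bridge start, and for a deterministic start with $L\le0$,
$$F\asymp (T/J)^{d/(d+2)}+(TJ)^{d/(d+6)}+J^{d/(d+2)}.$$
For a deterministic start with $L\ge0$, we have $F\asymp T^{d/4}(1+L)^{d/2}$.

These theorems close the gaps in both [1] and [2]. We note that [2, Theorem 1.1(a)] states the bound $F\le C+C(J/\sqrt T)^{d/(d+2)}$ with $C$ independent of $T$. Theorem 1(c) shows that this constant must depend on $T$.

The main step is a variational formula, which also holds on the boundaries between the regimes. Let
$$R=\max\big\{(T/J)^{1/(d+2)},\,(TJ)^{1/(d+6)},\,J^{1/(d+2)}\big\},\qquad \mathcal I=\inf_{\rho>0}\{\mu\rho^d+\phi(\rho)\}.$$

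**Theorem 3 (variational formula).** Fix $M\ge1$ and let $T,J\ge1$. Take the bridge start, or a deterministic start with $J\le MT^{(d+2)/4}$. If $R$ is large enough, then $\mathcal I\asymp R^d$ and
$$\mathcal I-C\,R^{\,d-\frac{2d}{3d+2}}\log R\ \le\ F\ \le\ \mathcal I+C\,R^{d-1}.$$
The constants may depend on $M$.

**Theorem 4 (quenched asymptotics).** Fix $J\ge1$ and a deterministic start. If $H$ is bounded, then $\mathbb P$-almost surely
$$\lim_{T\to\infty}\frac{(\log T)^{2/d}}{T}\log S^\eta=-\frac{\lambda_d}{J}\Big(\frac\mu d\Big)^{2/d}.$$
For general $H$, including hard traps, the upper limit is at most this value.

### Method

The lower bounds on survival use the classical strategy of staying in an empty ball [1, 5, 11].

For the upper bound we split off independent Gaussian noise from the string on a space-time grid. This noise makes every cube containing a Poisson point act as a solid obstacle, in the spirit of Sznitman's enlargement of obstacles. The rearrangement inequality of [4], which was applied to Wiener sausages in [9], then replaces the union of the empty cubes by a ball. Finally, Royen's correlation inequality [10] turns confinement of most grid points into confinement of the whole string.

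## 2. Gaussian tools

We use the following published results.

**(G1) Correlation [10].** A centred Gaussian measure $\gamma$ on $\mathbb R^k$ satisfies $\gamma(K_1\cap K_2)\ge\gamma(K_1)\gamma(K_2)$ for closed symmetric convex sets $K_1,K_2$.

By monotone limits, this applies to intersections of events $\{\sup_{Q'}|Y|\le\rho\}$ for jointly Gaussian, continuous, centred fields. In particular, writing $\phi[Y](\rho)=-\log P(\sup_Q|Y|\le\rho)$,
$$\phi[Y+Y'](\rho+\rho')\le\phi[Y](\rho)+\phi[Y'](\rho').\tag{1}$$

**(G2) Rearrangement [4].** For nonnegative integrable functions $f_i$ on $\mathbb R^d$ and real numbers $a_{il}$, the integral $\int\prod_if_i(\sum_la_{il}y_l)\,dy_1\cdots dy_k$ does not decrease when every $f_i$ is replaced by its symmetric decreasing rearrangement.

Consequently, if $(v_i)$ is a finite centred Gaussian family in $\mathbb R^d$ with i.i.d. coordinate processes, and $|U_i|\le\omega_d\rho^d$ for all $i$, then
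$$P(v_i\in U_i\ \forall i)\le P(|v_i|\le\rho\ \forall i).\tag{2}$$
To see this, write $v_i=\sum_la_{il}g_l$ with independent standard Gaussian vectors $g_l$. Their densities are already symmetric decreasing.

**(G3) Suprema (see [7]).** Let $Y$ be a continuous centred Gaussian field on a compact set, with i.i.d. coordinates of variance at most $\sigma^2$. Borell's inequality gives
$$P\big(\sup|Y|>E\sup|Y|+y\big)\le e^{-y^2/(2\sigma^2)}.$$
Dudley's bound gives $E\sup|Y-Y(z_0)|\le C\int_0^\infty\sqrt{\log\mathcal N(\varepsilon)}\,d\varepsilon$, where $\mathcal N$ is the covering number in the $L^2$ metric of $Y$.

### Estimates for the string

In this subsection $T,J>0$ are arbitrary. The field $\rho^{-1}X(\rho^4t,\rho^2x)$ has the law of $X$ with parameters $(T/\rho^4,J/\rho^2)$. Hence
$$\phi_{T,J}(\rho)=\phi_{T/\rho^4,\,J/\rho^2}(1).\tag{3}$$

For $z=(t,x)$ and $z'=(t',x')$ define the metric
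$$\Delta(z,z')=|x-x'|+|t-t'|^{1/2}+|t-t'|/J,$$
where $|x-x'|$ is distance on the circle. Call a continuous centred Gaussian field $Y$ with i.i.d. coordinates *regular* if $E|Y(z)-Y(z')|^2\le C\Delta(z,z')$, with $C$ depending only on $d$.

The field $X$ is regular. For the bridge start, the nonconstant Fourier modes are stationary Ornstein–Uhlenbeck processes. Each coordinate of $X(z)-X(z')$ therefore has variance
$$\frac{|t-t'|}{J}+\frac2J\sum_{q\in(2\pi/J)\mathbb Z\setminus\{0\}}\frac{1-e^{-q^2|t-t'|/2}\cos q(x-x')}{q^2}.$$
This is at most $C\Delta$, because $J^{-1}\sum_{q\ne0}\min(y^2,q^{-2})\le 2y/\pi$ for $y>0$. For a deterministic start the variance is smaller, since the independent random term $G_t*u_0$ is absent from $X$.

A set $Q'\subset Q$ of $\Delta$-diameter at most $s^2$ can be covered by $C\varepsilon^{-6}$ sets of $\Delta$-diameter at most $(\varepsilon s)^2$, for $0<\varepsilon\le1$. So if $Y$ is regular and $E|Y(z_0)|^2\le Cs^2$ for some $z_0\in Q'$, then (G3) gives
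$$E\sup_{Q'}|Y|\le Cs,\qquad P\big(\sup_{Q'}|Y|>y\big)\le Ce^{-cy^2/s^2}.\tag{4}$$

Define
$$\Phi(\rho)=\frac{T}{J\rho^2}+\frac{TJ}{\rho^6}+\frac{J}{\rho^2}.$$
The next lemma uses Talagrand's chaining method for small balls, as presented in [7].

**Lemma 5.** Let $Y$ be regular with $Y(0,0)=0$.

(a) We have $\phi[Y](\rho)\le C\Phi(\rho)$ for all $\rho>0$.

(b) Suppose that $Y$ also depends on a parameter $K$, and that $E|Y(z)-Y(z')|^2\le C\Delta(z,z')^2/K$ whenever $t,t'\ge K^2$. Then, for each $\rho>0$,
$$\lim_{K\to\infty}\limsup_{T,J\to\infty}\frac{\phi[Y](\rho)}{TJ}=0.$$

*Proof.* Let $\Gamma(s)$ be the product grid containing $o=(0,0)$ with $\lceil T/\min(s^4,Js^2)\rceil$ equally spaced times in $[0,T)$ and $\lceil J/s^2\rceil$ equally spaced positions. Every point of $Q$ is within $\Delta$-distance $3s^2$ of $\Gamma(s)$. For large $s$ we have $\Gamma(s)=\{o\}$. If $\Gamma(s)\neq\{o\}$, then $|\Gamma(s)|\le2\Phi(s)$, as one checks separately for $s^2\ge J$ and $s^2<J$.

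Put $s_k=2^{-k}\rho$ for $k\in\mathbb Z$. Whenever $\Gamma(s_k)\ne\{o\}$, link each $z\in\Gamma(s_k)$ to a nearest point $z^-\in\Gamma(s_{k-1})$, and impose the constraint
$$|Y(z)-Y(z^-)|\le 2^{-|k|/2}\rho/6 .$$
Since $\sum_k2^{-|k|/2}<6$, these constraints and continuity imply $\sup_Q|Y|\le\rho$.

An increment at level $k$ has standard deviation at most $Cs_k$. So the cost of one constraint, meaning minus the logarithm of its probability, is at most
$$b_k=C(1+|k|)\quad(k\le0),\qquad b_k=Ce^{-c2^k}\quad(k>0).$$
There are at most $2\max(4^k,64^k)\Phi(\rho)$ links at level $k$. By (G1), $\phi[Y](\rho)$ is at most the sum of all costs. Since $\sum_k\max(4^k,64^k)b_k<\infty$, this proves (a).

For (b), note that $\Phi(\rho)\le C_\rho TJ$ when $T,J\ge1$. Given $\varepsilon>0$, choose $k_0$ so that the levels $|k|>k_0$ cost at most $\varepsilon TJ$ in total. This choice does not depend on $K$.

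At each remaining level, only $O_K(J)$ links have an endpoint before time $K^2$, so these cost $o(TJ)$. The other $O(TJ)$ links have variance $O(1/K)$, so their individual costs tend to zero uniformly as $K\to\infty$. ∎

## 3. Splitting off independent noise

Let $T,J\ge1$. Call $r\ge1$ *admissible* if one of the three conditions below holds. Choose one that holds, and partition $[0,T]\times[0,J]$ into congruent rectangular *cells* of duration $\tau$ and width $\ell$ as indicated.

| Case | Condition | $\tau$ | $\ell$ |
|---|---|---|---|
| (i) | $r^2\le\min(J,\sqrt T)$ | in $[r^4,2r^4]$ | in $[r^2,2r^2]$ |
| (ii) | $J\le r^2\le T/J$ | in $[Jr^2,2Jr^2]$ | $J$ |
| (iii) | $\sqrt T\le r^2\le J$, bridge start | $T$ | in $[r^2,2r^2]$ |

Each cell has area at least $1$ and $\Delta$-diameter at most $6r^2$. The number $N$ of cells lies between one quarter of the largest term of $\Phi(r)$ and that term itself. Thus
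$$\Phi(r)/12\le N\le\Phi(r).\tag{5}$$
The *core* of a cell is the product of the middle thirds of its two sides.

**Lemma 6.** There is an absolute constant $c_0>0$ with the following property. Let $r$ be admissible, and let $z_i$ lie in the core of the $i$th cell. Then
$$(X(z_i))_{i\le N}\overset{\rm law}=(v_i+c_0r\,g_i)_{i\le N}.$$
Here $(v_i)$ is centred Gaussian with i.i.d. coordinate processes, and the $g_i$ are independent standard Gaussian vectors, independent of $(v_i)$.

*Proof.* It suffices to show that the covariance matrix of the first coordinates $X^1(z_i)$ is at least $c_0^2r^2$ times the identity.

Fix $\beta\in C_c^\infty(0,1)$ equal to $1$ on $[\frac13,\frac23]$. For the cell with lower corner $(t_i,x_i)$ put
$$\psi_i(t,x)=\beta\Big(\frac{t-t_i}\tau\Big)\beta\Big(\frac{x-x_i}\ell\Big).$$
Omit the second factor in case (ii) and the first factor in case (iii). Given real numbers $a_i$, let $\psi=\sum a_i\psi_i$, so that $\psi(z_i)=a_i$. Define
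$$\zeta=\int_Q(\partial_t-\tfrac12\partial_x^2)\psi\;dW^1+\int_0^J\partial_x\psi(0,x)\,du_0^1(x).$$
The second term is present only in case (iii). In the other cases $\psi(0,\cdot)=0$.

Since $\psi(0,0)=\psi(0,J)=0$, the second term has variance $\int|\partial_x\psi(0,x)|^2dx$, and its covariance with $u_0^1(y)$ is $\psi(0,y)$. Duhamel's formula therefore gives $E[\zeta X^1(z)]=\psi(z)$ for all $z\in Q$.

The $\psi_i$ have disjoint supports. So $E\zeta^2$ is at most $C\sum a_i^2$ times
$$\frac\ell\tau+\frac\tau{\ell^3},\qquad \frac J\tau,\qquad\text{or}\qquad\frac T{\ell^3}+\frac1\ell$$
in cases (i), (ii) and (iii) respectively. Each of these is at most $Cr^{-2}$. By Cauchy–Schwarz,
$$\Big(\sum a_i^2\Big)^2=\Big(E\Big[\zeta\sum a_iX^1(z_i)\Big]\Big)^2\le Cr^{-2}\Big(\sum a_i^2\Big)\operatorname{Var}\Big(\sum a_iX^1(z_i)\Big).$$
This is the required matrix bound. ∎

Conditioning on $(v_i)$ and using (2) gives $e^{-\phi(r)}\le P(|c_0g_1|\le1)^N$. Hence
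$$\phi(r)\ge c\,\Phi(r)\qquad\text{for every admissible }r.\tag{6}$$
The definition of $R$ gives
$$R^d\le\Phi(R)\le3R^d,\qquad TJ\le R^{d+6}.\tag{7}$$

*Under the hypotheses of Theorem 3, every $r\in[1,R/M]$ is admissible.* For the bridge start, the table covers $1\le r^2\le\max(J,T/J)$, and $R^2\le\max(J,T/J)$. For a deterministic start, it covers $1\le r^2\le\max(\sqrt T,T/J)$. The hypothesis $J\le MT^{(d+2)/4}$ bounds the last two terms in the definition of $R$ by $MT^{1/4}$. Hence $(R/M)^2\le\max(\sqrt T,T/J)$.

## 4. Proof of Theorem 3

Set
$$r=R^{2/(3d+2)},\qquad\delta=r^{-d}\log R,\qquad\text{so that}\qquad\delta R=r^{1+d/2}\log R.$$
Tile $\mathbb R^d$ by cubes of side $r$. Let $U$ be the union of the cubes that meet $B(0,2R^{d+4})$ and contain no point of $\eta$. Define $\rho_\eta\ge0$ by $\omega_d\rho_\eta^d=|U|$.

The number $N_0$ of cubes meeting this ball satisfies $\log N_0\le C\log R$. Each is empty with probability $e^{-\nu r^d}$, independently of the others. Taking $s=\nu r^d-\log N_0$ gives $\mathbb Ee^{s|U|/r^d}\le(1+1/N_0)^{N_0}\le 3$. Hence
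$$\mathbb E\exp\big((1-C\delta)\mu\rho_\eta^d\big)\le3.\tag{8}$$

The key estimate holds for every trap configuration.

**Proposition 7.** Let $T,J\ge1$. Take the bridge start, or assume that $J\le MT^{(d+2)/4}$ and that $u_0$ is deterministic with $\|u_0\|_\infty\le R^{d+4}$. If $R$ is large enough, then for every $\eta$,
$$S^\eta\le e^{-R^{d+1}}+8\exp\big(-\phi(\rho_\eta+C\delta R)\big).$$
The constants do not depend on $u_0$.

*Proof.* For large $R$, the number $r$ is admissible. By (5) and (7), the number of cells satisfies $R^d/12\le N\le3R^{d+6}$.

**Step 1: reduction to a grid.** For $s\in[\frac13,\frac23]^2$, let $z_i(s)$ be the point with relative position $s$ in the $i$th cell. Cells have area at least $1$. So $\int_QV(u)$ is at least the average over $s$ of $\frac19\sum_iV(u(z_i(s)))$.

By Jensen's inequality it suffices to bound, uniformly in $s$,
$$\Sigma=E\exp\Big(-\frac19\sum_iV(u(z_i))\Big),\qquad z_i=z_i(s).$$
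Apply Lemma 6 and integrate out the $g_i$. This gives
$$\Sigma=E\prod_{i\le N}f(m_i+v_i),\qquad m_i=m(z_i),\qquad f(y)=Ee^{-V(y+c_0rg_1)/9}.$$

Suppose that $y$ lies in a cube containing a Poisson point $\xi$. Then $y+c_0rg_1\in B(\xi,b)$ with probability at least $cr^{-d}$. So $f\le1$ everywhere, and for some $c_1>0$,
$$f\le e^{-c_1r^{-d}}\qquad\text{on }B(0,2R^{d+4})\setminus U.\tag{9}$$

**Step 2: thinning the grid.** Let $p=d(d+6)$ and $n=\lceil C_1r^d\log R\rceil$, where $C_1=(p+d+7)/c_1$. For large $R$ we have $n\le N$.

List the cells row by row in alternating directions, so that consecutive cells touch. Cut the list into *blocks* of between $n$ and $2n$ consecutive cells. Each block has $\Delta$-diameter at most $12nr^2$.

For $j\le n$, let $I_j$ consist of the $j$th index of every block. Since $f\le1$, the arithmetic–geometric mean inequality gives
$$\prod_{i\le N}f(m_i+v_i)\le\frac1n\sum_{j=1}^n\prod_{i\in I_j}f(m_i+v_i)^n .$$
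Hence $\Sigma\le E\prod_{i\in I}f(m_i+v_i)^n$ for one of the sets $I=I_j$.

By regularity and (7), $E|v_i|^2\le E|X(z_i)|^2\le CR^{d+6}$. Thus all the $m_i+v_i$ lie in $B(0,2R^{d+4})$, except with probability at most $CNe^{-cR^{d+2}}\le e^{-R^{d+1}}$. On this ball, (9) gives $f^n\le1_U+\gamma$ with $\gamma=R^{-p-d-7}$. Expanding the product yields
$$\Sigma\le e^{-R^{d+1}}+\sum_{I'\subset I}\gamma^{|I\setminus I'|}\,P(m_i+v_i\in U\ \ \forall i\in I').\tag{10}$$

**Step 3: rearrangement.** Let $w=C_2\delta R$. For large $R$,
$$\frac{w^2}{nr^2}\ge \frac{C_2^2}{2C_1}\log R.$$
By Gaussian tails, (4) and a union bound, we can fix $C_2$ so large that each of the following events has probability at least $\frac12$:
$$\Big\{\max_i|c_0rg_i|\le w\Big\},\qquad O=\big\{|X(z)-X(z_i)|\le w\text{ for all }i\in I\text{ and all }z\text{ in the block of }z_i\big\}.$$
By (2), and then by independence of $(v_i)$ and $(g_i)$,
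$$P(m_i+v_i\in U\ \forall i\in I')\le P(|v_i|\le\rho_\eta\ \forall i\in I')\le2P\big(|X(z_i)|\le\rho_\eta+w\ \forall i\in I'\big).\tag{11}$$

**Step 4: confining the whole string.** For every $i$, the variance bound gives
$$P(|X(z_i)|\le w)\ge cR^{-p/2}\ge R^{-p}.$$
Intersect the last event in (11) with $O$ and with the events $\{|X(z_i)|\le w\}$ for $i\in I\setminus I'$. On the intersection, $\sup_Q|X|\le\rho_\eta+2w$. All these events are symmetric and convex, so (G1) gives
$$e^{-\phi(\rho_\eta+2w)}\ge\tfrac12R^{-p|I\setminus I'|}\,P\big(|X(z_i)|\le\rho_\eta+w\ \forall i\in I'\big).$$
Inserting this and (11) into (10) gives
$$\Sigma\le e^{-R^{d+1}}+4(1+\gamma R^p)^N e^{-\phi(\rho_\eta+2w)}.$$
Since $N\gamma R^p\le3/R$, the proposition follows. ∎

*Proof of Theorem 3.* Taking $\rho=R$ and using Lemma 5(a) and (7) gives $\mathcal I\le CR^d$. If $\rho\le R/M$, then $\phi(\rho)\ge\phi(R/M)\ge cR^d$ by (6). If $\rho\ge R/M$, then $\mu\rho^d\ge cR^d$. So $\mathcal I\asymp R^d$.

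If $B(0,\rho+a+A)$ contains no Poisson point and $\sup_Q|X|\le\rho$, then $V(u)=0$ on $Q$. Hence, for all $T,J,\rho$,
$$F\le\mu(\rho+a+A)^d+\phi(\rho).\tag{12}$$
Near-minimisers in the definition of $\mathcal I$ satisfy $\rho\le CR$. Therefore $F\le\mathcal I+CR^{d-1}$.

In the other direction, Proposition 7 and (8) give
$$S\le e^{-R^{d+1}}+24\exp\Big(-\inf_{\rho\ge0}\big\{(1-C\delta)\mu\rho^d+\phi(\rho+C\delta R)\big\}\Big).$$
For a large constant $C_3$ and $\rho\ge C_3R$, the expression in braces exceeds $\mathcal I$. For $\rho\le C_3R$, it is at least
$$\mu(\rho+C\delta R)^d+\phi(\rho+C\delta R)-C'\delta R^d\ge\mathcal I-C'\delta R^d.$$
Thus $F\ge\mathcal I-C\delta R^d$, as claimed. ∎

## 5. Small balls, and Theorem 1(a)–(c)

**Proposition 8.**

(a) If $J\to0$ and $T/J\to\infty$, then $\phi_{T,J}(1)\sim\lambda_dT/J$ for both starts.

(b) If $T\to\infty$ and $J\to\infty$, then $\phi_{T,J}(1)\sim\kappa_dTJ$, with the same $\kappa_d\in(0,\infty)$ for both starts.

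(c) If $T\to0$ and $J\to\infty$, then $\phi_{T,J}(1)\sim\lambda_dJ$ for the bridge start.

By (3), part (b) includes the limit that defines $\kappa_d$. The order $\varepsilon^{-6}$ is due to [3]. The small-ball constant at a single spatial point was found in [6]. Our proof of (b) follows Li's idea [8] of discarding a smoother process by a correlation inequality.

*Proof of (a) and (c).* We use a classical consequence of the eigenfunction expansion of the Dirichlet heat kernel. A Brownian motion from $0$, or a bridge from $0$ to $0$, of duration $t$ stays in $B(0,\rho)$ with probability $\exp(-(\lambda_d+o(1))t/\rho^2)$ as $t/\rho^2\to\infty$.

For (a), the spatial mean of $X$ is $\bar X_t=\bar X_0+Z_t$, where $Z_t=J^{-1}W([0,t]\times\mathbb T_J)$. This is the centre-of-mass decomposition of [1]. The process $Z$ is a Brownian motion run at speed $1/J$, independent of $\bar X_0$.

If $|X|\le1$ on $Q$, then $|\bar X_t|\le1$ for all $t\le T$. Conditioning on $\bar X_0$ and using (2) gives $\phi(1)\ge\phi[Z](1)\sim\lambda_dT/J$.

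The field
$$Y=X-Z=(X-\bar X_t)+(\bar X_0-X(0,0))$$
is regular. Both brackets are averages of spatial increments, so $E|Y|^2\le CJ$. Cut $Q$ into $\lceil T/J^2\rceil$ time slabs of $\Delta$-diameter at most $3J$. For fixed $\varepsilon\in(0,1)$, (4) and (G1) give
$$\phi[Y](\varepsilon)\le C\lceil T/J^2\rceil e^{-c\varepsilon^2/J}=o(T/J).$$
By (1), $\phi(1)\le\phi[Z](1-\varepsilon)+o(T/J)$. Letting $\varepsilon\to0$ proves (a).

For (c), clearly $\phi(1)\ge\phi[u_0](1)\sim\lambda_dJ$. The field $Y(t,x)=X(t,x)-u_0(x)$ is regular, with $E|Y|^2\le C\sqrt T$. Cut $Q$ into $\lceil J/\sqrt T\rceil$ strips of width at most $\sqrt T$. As before,
$$\phi[Y](\varepsilon)\le C\lceil J/\sqrt T\rceil e^{-c\varepsilon^2/\sqrt T}=o(J),$$
and (1) completes the proof.

*Proof of (b).* We approximate $X$ by a stationary field that depends only locally on the noise.

Let $\Pi(t,x)$ be the heat kernel on the line. Set $\Pi=G=0$ for $t\le0$, and extend $W$ to negative times. Fix $\chi\in C_c^\infty((-1,1)^2)$ equal to $1$ near the origin. For $J\ge4K$, regard $\Pi_K(t,x)=\Pi(t,x)\chi(t/K^2,x/K)$ as a function on $\mathbb R\times\mathbb T_J$. Put
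$$Z^K(z)=\int\Pi_K(z-z')\,W(dz'),\qquad D^K=X-Z^K.$$
We claim that $D^K$ is regular, uniformly in $K$, and that
$$E|D^K(z)-D^K(z')|^2\le C\Delta(z,z')^2/K\qquad(t,t'\ge K^2).\tag{13}$$

By scaling it suffices to prove the claim for $K=1$, uniformly in $J\ge4$. For $t\ge1$, the field $D^1$ is the integral of the kernel $k=G-\Pi_1$ against the noise at positive times, plus $G_t*u_0$ in the bridge case.

For $t\le1$, the kernel $k$ is the periodisation of $\Pi(1-\chi)$. This function is smooth, vanishes for $t\le0$, and has gradient at most $Ce^{-|x|}$. For $t\ge1$ we have $k=G$, and
$$\int_1^\infty\|\nabla_{t,x}G\|_{L^2(\mathbb T_J)}^2\,dt=\frac1J\sum_{q\in(2\pi/J)\mathbb Z\setminus\{0\}}\Big(1+\frac{q^2}4\Big)e^{-q^2}\le C.$$
So $\|\nabla k\|_{L^2(\mathbb R\times\mathbb T_J)}\le C$. In the bridge case, $d$ times the same sum bounds $E|\nabla_{t,x}(G_t*u_0)(x)|^2$ for $t\ge1$. This proves (13) when $\Delta\le1$.

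Consequently the increments of $Z^1=X-D^1$ have variance at most $C\Delta$ when $\Delta\le1$ and $t,t'\ge1$. Since $Z^1$ is stationary and has bounded variance, both restrictions can be dropped. Thus $Z^1$ and $D^1$ are regular. Regularity also gives (13) for $\Delta\ge1$, which proves the claim.

Apply Lemma 5(b) to $D^K-D^K(0,0)$. The vector $D^K(0,0)$ has variance at most $CK$, so by (1) adding it back has a cost that is bounded in $T,J$. Hence for each $\varepsilon>0$ there are $K$ and $\Lambda\ge4K$ such that, for both starts,
$$\phi[D^K](\varepsilon)\le\varepsilon TJ\qquad\text{for all }T,J\ge\Lambda.\tag{14}$$

Take $T\ge T_0\ge\Lambda$ and $J\ge J_0\ge\Lambda$. The restriction of $Z^K$ to a rectangle of size $T_0\times(J_0-2K)$ uses only the noise over an arc of length $J_0$. Its law therefore depends neither on the position of the rectangle nor on $J$.

Cover $Q$ by such rectangles and use (G1). Then use (1) and (14), once for $(T,J)$ and once for $(T_0,J_0)$. This gives
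$$\phi_{T,J}(1+2\varepsilon)\le\varepsilon TJ+\Big\lceil\frac T{T_0}\Big\rceil\Big\lceil\frac J{J_0-2K}\Big\rceil\big(\phi_{T_0,J_0}(1)+\varepsilon T_0J_0\big).$$
The two small-ball functions here may refer to different starts. Let $T,J\to\infty$, use (3), and then let $T_0,J_0\to\infty$. We obtain
$$(1+2\varepsilon)^{-6}\limsup_{T,J\to\infty}\frac{\phi_{T,J}(1)}{TJ}\le2\varepsilon+\liminf_{T_0,J_0\to\infty}\frac{\phi_{T_0,J_0}(1)}{T_0J_0}.$$
As $\varepsilon$ is arbitrary, the limit exists and is the same for both starts. It is finite by Lemma 5(a), and positive by (6) with $r=1$. ∎

*Proof of Theorem 1(a)–(c).* In each case $R\to\infty$ and Theorem 3 applies. Fix $\theta>0$. The definition of $R$, the scaling (3) and Proposition 8 give the following.

| Regime | $R$, eventually | Rescaled parameters | $\lim\phi(\theta R)/R^d$ |
|---|---|---|---|
| (a) | $(T/J)^{1/(d+2)}$ | $J/R^2\to0$, $T/(JR^2)\to\infty$ | $\lambda_d\theta^{-2}$ |
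| (b) | $(TJ)^{1/(d+6)}$ | $J/R^2\to\infty$, $T/R^4\to\infty$ | $\kappa_d\theta^{-6}$ |
| (c) | $J^{1/(d+2)}$ | $J/R^2\to\infty$, $T/R^4\to0$ | $\lambda_d\theta^{-2}$ |

Since $\phi$ is monotone, the convergence is uniform for $\theta$ in compact subsets of $(0,\infty)$. In the infimum defining $\mathcal I$, small $\theta$ are excluded by monotonicity, and large $\theta$ by the term $\mu\theta^d$. So $\mathcal I/R^d$ converges to the stated constant. By Theorem 3, $F\sim\mathcal I$. ∎

## 6. Theorem 1(d) and Theorem 2

*Proof of Theorem 1(d).* Here $L\to\infty$ and $J/\sqrt T=e^LT^{d/4}$. Put
$$\sigma=(T/\pi)^{1/4},\qquad\rho_*=\sigma\sqrt{2L}.$$
We must show that $F\sim\mu\rho_*^d$. Fix $\varepsilon\in(0,1)$. At equal times,
$$E[X^1(t,x)X^1(t,x')]=\sum_{k\in\mathbb Z}c_t(x-x'+kJ),\qquad c_t(x)=\int_0^t\frac{e^{-x^2/(4s)}}{\sqrt{4\pi s}}\,ds.\tag{15}$$
We have $c_t(0)=\sqrt{t/\pi}$, and $0\le c_t(x)\le\sigma^2e^{-x^2/(4T)}$ for $t\le T$.

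**Upper bound on $F$.** By (15), each coordinate of $X$ has variance at most $(1+o(1))\sigma^2$ on $Q$. Cut $Q$ into $\lceil J/\sqrt T\rceil$ strips of width at most $\sqrt T$. On each strip, $E\sup|X|\le C\sigma$ by (4).

For large $L$, Borell's inequality shows that the supremum over a strip exceeds $(1+\varepsilon)\rho_*$ with probability at most $e^{-L}$. By (G1),
$$\phi((1+\varepsilon)\rho_*)\le2e^{-L}\lceil J/\sqrt T\rceil\le4T^{d/4}=o(\rho_*^d).$$
Now (12) gives $F\le((1+\varepsilon)^d+o(1))\mu\rho_*^d$.

**Lower bound on $F$.** Let $\rho=(1-\varepsilon)\rho_*$ and $\mathcal O=\{y\in B(0,\rho):V(y)\ge h\}$.

Tile $\mathbb R^d$ by cubes of side $s=b/\sqrt d$. On every cube containing a Poisson point, $V\ge h$. The number of cubes inside $B(0,\rho)$ is $n\sim\omega_d\rho^d/s^d$. If $|\mathcal O|<\sigma^d$, then at most $k=\lfloor\sigma^d/s^d\rfloor=o(n)$ of them are occupied. Hence
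$$\mathbb P(|\mathcal O|<\sigma^d)\le\binom nk e^{-\nu s^d(n-k)}=e^{-(1+o(1))\mu\rho^d}.\tag{16}$$

Now fix $\eta$ with $|\mathcal O|\ge\sigma^d$. Let $N=\lfloor J/(K\sqrt T)\rfloor$, where $K=K(\varepsilon)\ge1$ is chosen below. For $t\in[(1-\varepsilon)T,T]$ and $x\in[0,J/N]$, put $z_i=(t,x+iJ/N)$, $1\le i\le N$. The set of such $(t,x)$ has area at least $\varepsilon$. By Jensen's inequality,
$$S^\eta\le\sup_{t,x}E\exp\Big(-\varepsilon\sum_iV(u(z_i))\Big).$$

By (15), the covariance matrix of $(X^1(z_i))$ is $c_t(0)$ times the identity plus a symmetric matrix with nonnegative entries. The row sums of the latter are at most $\sigma^2\sum_{j\ne0}e^{-j^2K^2/4}$. Also $\sqrt{1-\varepsilon}\,\sigma^2\le c_t(0)\le\sigma^2$. We can therefore fix $K$ so that all eigenvalues lie in $[(1-\varepsilon)\sigma^2,2\sigma^2]$.

As in Lemma 6, we may then write
$$X(z_i)=v_i+\sigma\sqrt{1-\varepsilon}\,g_i,$$
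where the covariance of $(v_i)$ is at most $2\sigma^2$ times the identity. Thus $E\exp(\sum|v_i|^2/(8\sigma^2))\le2^{dN/2}$. Except with probability $e^{-N}$, at least half of the $v_i$ therefore satisfy $|v_i|\le C\sigma$. For such $i$ and large $L$,
$$P\big(u(z_i)\in\mathcal O\mid v\big)\ge c\exp\Big(-\frac{(\rho+A+C\sigma)^2}{2(1-\varepsilon)\sigma^2}\Big)\ge e^{-(1-\varepsilon/2)L}.$$
Conditional independence now gives
$$S^\eta\le e^{-N}+\exp\big(-c_\varepsilon Ne^{-(1-\varepsilon/2)L}\big)\le2\exp\big(-c'_\varepsilon T^{d/4}e^{\varepsilon L/2}\big).$$
Since $T^{d/4}e^{\varepsilon L/2}\gg\rho_*^d$, this and (16) give $F\ge((1-\varepsilon)^d-o(1))\mu\rho_*^d$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 2.* By Theorem 1(d), there is $L_0>0$ such that the claim holds for deterministic starts with $L\ge L_0$. In all other cases we must show $F\asymp R^d$, since $R^d\asymp T^{d/4}$ when $0\le L\le L_0$. For large $R$ this follows from Theorem 3 with $M=e^{L_0}$.

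If $R$ is bounded, then so are $T$ and $J$. Lemma 5(a) gives $\phi(1)\le C$, and (12) gives $F\le C$. Moreover, with probability at least $c$, both $\sup_Q|u|\le1+A$ and $V\ge h$ on $B(0,1+A)$. Hence $S\le1-c(1-e^{-h})$, so $F$ is bounded below by a positive constant. ∎

## 7. Proof of Theorem 4

In this section constants may depend on $J$. Fix $\varepsilon\in(0,\frac12)$, and now define $R$ by
$$\mu R^d=d\log T.$$
We must show that $-\log S^\eta\sim\lambda_dT/(JR^2)$. By (3) and Proposition 8(a),
$$\phi_{t,J}(\rho)\sim\frac{\lambda_dt}{J\rho^2}\qquad\text{if }\rho\to\infty\text{ and }t/\rho^2\to\infty.\tag{17}$$
Since $S^\eta$ decreases in $T$, it suffices to prove both bounds along $T=(1+\varepsilon)^k$, up to factors that tend to $1$ as $\varepsilon\to0$.

**Upper bound on $S^\eta$, for any $H$.** Put $T_1=JR^{d+2}$. For large $T$, the radius attached to $(T_1,J)$ in Section 1 is exactly $R$, and Proposition 7 applies to this pair.

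By (8), Markov's inequality and a union bound, with probability at least $1-CT^{-\varepsilon/2}$,
$$\rho_{\eta-y}\le(1+\varepsilon)R\qquad\text{for all }y\in\mathbb Z^d\cap B(0,2T).$$
By Borel–Cantelli, this holds almost surely for all large $T$ in the sequence.

Start the string from any profile $f$ with $\|f\|_\infty\le T$. Let $y$ be a lattice point nearest to its mean $\bar f$. Since $T_1\gg\log T$,
$$\|G_{\varepsilon T_1}*f-\bar f\|_\infty\le CTe^{-c\varepsilon T_1}\le1.$$
By (4), we then have $\|u(\varepsilon T_1,\cdot)-y\|_\infty\le R^{d+4}$, except with probability at most $e^{-R^{d+1}}$.

Apply the Markov property at time $\varepsilon T_1$, and then Proposition 7 translated by $y$. Uniformly in $f$, the survival probability over time $(1+\varepsilon)T_1$ is at most
$$2e^{-R^{d+1}}+8e^{-\phi_{T_1,J}((1+2\varepsilon)R)}=\exp\Big(-\frac{(\lambda_d+o(1))R^d}{(1+2\varepsilon)^2}\Big),$$
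where we used (17).

Iterate this bound over $\lfloor T/((1+\varepsilon)T_1)\rfloor$ consecutive intervals. By (4), the string leaves $B(0,T)$ before time $T$ with probability at most $Ce^{-cT}$. Therefore
$$S^\eta\le Ce^{-cT}+\exp\Big(-\frac{(\lambda_d+o(1))\,T}{(1+2\varepsilon)^3JR^2}\Big).$$

**Lower bound on $S^\eta$, for bounded $H$.** Let $t_0=T^{1-\varepsilon/2}$. The ball $B(0,t_0)$ contains at least $c(t_0/R)^d$ disjoint balls of radius $(1-\varepsilon)R$. Each is empty with probability at least $T^{-d(1-\varepsilon)}$. So the probability that none is empty is at most $\exp(-cT^{d\varepsilon/2}/\log T)$.

By Borel–Cantelli, almost surely for all large $T$ in the sequence there is an empty ball $B(y,(1-\varepsilon)R)$ with $|y|\le t_0$. Likewise, Poisson tail bounds and the boundedness of $H$ give $V\le C\log T$ on $B(0,T)$ eventually.

The path $\psi(t,x)=y\min(t/t_0,1)$ has squared Cameron–Martin norm
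$$\int_Q|\partial_t\psi|^2=J|y|^2/t_0\le Jt_0.$$
The Cameron–Martin formula, symmetry and Jensen's inequality give
$$P\Big(\sup_Q|X-\psi|\le(1-2\varepsilon)R\Big)\ge\exp\Big(-\tfrac12Jt_0-\phi_{T,J}\big((1-2\varepsilon)R\big)\Big).$$
On this event, for large $T$, we have $V(u)=0$ after time $t_0$, and so $\int_QV(u)\le Ct_0\log T$. Since $t_0\log T=o(T/R^2)$, (17) yields
$$S^\eta\ge\exp\Big(-\frac{(\lambda_d+o(1))\,T}{(1-2\varepsilon)^2JR^2}\Big).$$
Letting $\varepsilon\to0$ along a sequence completes the proof. ∎
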